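\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\ee}{\mathbf e}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title[Ornstein--Zernike decay on nilpotent groups]{Ornstein--Zernike decay for percolation on nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the decay of connection probabilities along cyclic subgroups for Bernoulli percolation on torsion-free nilpotent groups of step two. For every Cayley graph, every subcritical parameter and every element of infinite order in the abelianization, the decay is of Ornstein--Zernike type, with an explicit power that may depend on the element. In step three this form of decay can fail: on the Engel group the correction to exponential decay is $\exp(-\Theta(\sqrt n))$.
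\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In 1914 Ornstein and Zernike \cite{OZ} predicted that, away from criticality, correlations in a $d$-dimensional system decay at distance $n$ like $n^{-(d-1)/2}e^{-\xi n}$. For Bernoulli percolation on $\Z^d$ this was proved in the whole subcritical phase by Campanino--Chayes--Chayes \cite{CCC} along the axes, and by Campanino--Ioffe \cite{CI} in all directions. The theory was later extended to Ising and random-cluster models \cite{CIV1,CIV2}, and very recently to finite connections in the supercritical phase \cite{AK,FH}.

All of this work concerns Euclidean lattices. Other parts of non-critical percolation theory are now available on all transitive graphs of polynomial growth, see for instance \cite{CMT,GP}. The basic examples of such graphs are Cayley graphs of nilpotent groups. It is then natural to ask whether Ornstein--Zernike decay holds on these graphs, and if so, what replaces the exponent $(d-1)/2$. To our knowledge this has not been decided for any nilpotent group that is not virtually abelian. We answer the question along cyclic subgroups: the decay holds in step two, and it can fail in step three.

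Here is the setting. Let $\Gamma$ be a finitely generated torsion-free nilpotent group with identity $e$, and let $S\not\ni e$ be a finite symmetric generating set. Each edge $\{x,xs\}$ of the Cayley graph is open with probability $p$, independently of the others. We always assume $0<p<p_c$, and we study
\[
\tau(x):=\p(e\text{ is joined to }x\text{ by an open path}).
\]
Let $\pi:\Gamma\to\Z^d$ be the projection onto the abelianization modulo torsion. The exponential rate of decay is described by a norm $\xi$ on $\R^d$, defined in Section~\ref{ss.norm}. Let $Q$ be the degree of polynomial growth of $\Gamma$. For $g\in\Gamma$, let $r(g)$ be the Hirsch length of $\Gamma$ minus that of the centralizer of $g$.

\begin{theorem}\label{t.main}
Suppose $\Gamma$ has step at most two. For every $S$, every $0<p<p_c$ and every $g\in\Gamma$ with $\pi(g)\neq0$, there is $A\in(0,\infty)$ such that
\[
\tau(g^n)=(A+o(1))\,n^{-(Q+r(g)-1)/2}\,e^{-n\xi(\pi(g))}\qquad\text{as }n\to\infty.
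\]
\end{theorem}

For $\Gamma=\Z^d$ we have $Q=d$ and $r=0$, which is the classical exponent. In general one cannot simply replace $d$ by $Q$.

\begin{corollary}
On any Cayley graph of the discrete Heisenberg group $H$, and for any non-central $g$, the prefactor is a constant times $n^{-2}$. On $H\times\Z$ it has order $n^{-2}$ along the factor $\Z$, and order $n^{-5/2}$ along any non-central element.
\end{corollary}

Our second result concerns the discrete Engel group, which has step three and two standard generators $a,b$ (see Example~\ref{ex.engel}).

\begin{theorem}\label{t.engel}
Let $\Gamma$ be the discrete Engel group, $S=\{a^{\pm1},b^{\pm1}\}$ and $0<p<p_c$. Put $\xi_0=\xi(\pi(a))$. There are $c,C\in(0,\infty)$ such that for all large $n$
\[
e^{-\xi_0n-C\sqrt n}\leqslant\tau(a^n)\leqslant e^{-\xi_0n-c\sqrt n}.
\]
\end{theorem}

\begin{remark}
We do not treat elements with $\pi(g)=0$, or general sequences of endpoints, for which the optimal path may be curved. Nor do we classify the directions in step three and higher for which the prefactor is a power.
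\end{remark}

Let us say a few words about the proofs. In every step we cut the cluster into irreducible pieces, which become the increments of a random walk on $\Gamma$ with non-zero drift (Theorem~\ref{t.renewal}). The main point is that these pieces have exponential tails. In step two the drift makes $r(g)$ of the central coordinates of the walk fluctuate on the scale $n^{3/2}$ instead of $n$, and this accounts for the exponent. In the Engel group one coordinate of the walk is essentially the integral of a square. It has to vanish at the endpoint $a^n$, and the cost of this constraint is $e^{-\Theta(\sqrt n)}$.

We rely on ideas from two lines of work. The first is that of \cite{CCC,CI,CIV2}, from which we take the renewal decomposition and the use of cone points. We do not use the skeleton coarse-graining of those papers. Instead we work with a spanning tree of the cluster and a single homomorphism to $\Z$, and we obtain the exponential tails from one surgery and a differential inequality. This argument uses no symmetry of the graph beyond translations, and no information on the shape of $\xi$.

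The second concerns limit theorems on nilpotent groups. B\'enard and Breuillard \cite{BB1,BB2} proved central and local limit theorems for walks with drift. They describe the anisotropic scaling above, and they show that the limit law need not have full support in higher step, which is the phenomenon behind Theorem~\ref{t.engel}. Their local theorem excludes walks on lattices, so we prove the version we need. For this we use the exchange of adjacent blocks introduced by Diaconis and Hough \cite{DH} and developed in \cite{BB2}.

The paper is organized as follows. Section~\ref{s.background} collects the background and states the local limit theorem. Section~\ref{s.OZ} constructs the renewal structure and proves Theorems~\ref{t.main} and~\ref{t.engel}. The local limit theorem is proved in the appendix.

\section{Background and setup}\label{s.background}

Throughout, $c$ and $C$ are positive constants that may change from line to line. They may depend on $\Gamma,S,p,g$, but not on $n$ or $N$.

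\subsection{Subcritical percolation}
We write $|x|$ for the word length, $\dist(x,y)=|x^{-1}y|$, and $B(x,\rho)$ for the ball of radius $\rho$. By \cite{Gu}, $|B(x,\rho)|\leqslant C(1+\rho)^Q$. We use the Harris inequality, which gives $\tau(xy)\geqslant\tau(x)\tau(y)$, and the BK inequality; see \cite{Gr}. We also use the following form of sharpness, valid on every quasi-transitive graph.

\begin{theorem}[\cite{AV}]
For $p<p_c$ there are $c_0,C_0>0$ such that for all $n$
\begin{equation}\label{e.volume}
\p(\text{the open cluster of }e\text{ has at least }n\text{ vertices})\leqslant C_0e^{-c_0n}.
\end{equation}
\end{theorem}

\subsection{Nilpotent groups}\label{ss.groups}
If $\Gamma$ has step at most two, then $\ker\pi\cong\Z^k$ is central, and we can identify $\Gamma$ with $\Z^d\times\Z^k$ so that
\[
(u,w)(u',w')=(u+u',\,w+w'+\beta(u,u'))
\]
for a bilinear map $\beta$. The brackets $[u,u']:=\beta(u,u')-\beta(u',u)$ span $\R^k$. We have $Q=d+2k$ and $r(g)=\dim[\pi(g),\R^d]$. The function $\zeta(u,w):=w-\frac12\beta(u,u)$ satisfies
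\begin{equation}\label{e.zeta}
\zeta(xy)=\zeta(x)+\zeta(y)+\tfrac12[\pi(x),\pi(y)].
\end{equation}

\begin{example}[Engel group]\label{ex.engel}
Equip $\Z^4$ with the product
\begin{equation}\label{e.engel}
xy=(x_1+y_1,\;x_2+y_2,\;x_3+y_3+x_2y_1,\;x_4+y_4+2x_2y_3+x_2^2y_1).
\end{equation}
The discrete Engel group is the subgroup generated by $a=(1,0,0,0)$ and $b=(0,1,0,0)$. A word in $a^{\pm1},b^{\pm1}$ traces a path in $\Z^2$ with endpoint $\pi(x)=(x_1,x_2)$, and $x_3,x_4$ are the integrals of $x_2\,dx_1$ and $x_2^2\,dx_1$ along it. Hence $|x_3|\leqslant|x|^2$ and $|x_4|\leqslant|x|^3$. Conversely, by \cite{Gu},
\begin{equation}\label{e.ballbox}
|x|\leqslant C\big(|x_1|+|x_2|+|x_3|^{1/2}+|x_4|^{1/3}\big).
\end{equation}
The map $x\mapsto\bar x:=(x_1,-x_2,-x_3,x_4)$ is an automorphism preserving $\{a^{\pm1},b^{\pm1}\}$.
\end{example}

\subsection{The inverse correlation length}\label{ss.norm}
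In this subsection $\Gamma$ has any step. For $u\in\Z^d$ let $\sigma(u):=\sup\{\tau(x):\pi(x)=u\}$. This function is positive, even and supermultiplicative, and it decays exponentially by \eqref{e.volume}. Therefore
\[
\xi(u):=-\lim_{n\to\infty}\frac1n\log\sigma(nu)
\]
exists, extends to a norm on $\R^d$, and satisfies $\sigma\leqslant e^{-\xi}$.

Fix $g$ with $v:=\pi(g)\neq0$, and a linear form $h$ on $\R^d$ with $h\leqslant\xi$ and $h(v)=\xi(v)$. We regard linear forms as homomorphisms on $\Gamma$ by composing with $\pi$. Then
\begin{equation}\label{e.tilt}
\tau(x)e^{h(x)}\leqslant1\qquad\text{for all }x\in\Gamma.
\end{equation}
Approximating $h$ by a rational form, choose a non-zero homomorphism $f:\Gamma\to\Z$ and $\lambda>0$ with $|h(s)-\lambda f(s)|\leqslant c_0/8$ for all $s\in S$. We call $f(x)$ the \emph{level} of $x$. Put
\[
M:=\max_{s\in S}f(s)\geqslant1,\qquad\delta:=\frac{c_0}{8\lambda},
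\]
and fix $s_0\in S$ with $f(s_0)=M$. For every $t\geqslant0$ we then have
\begin{equation}\label{e.slow}
|x|\leqslant t\ \text{ and }\ f(x)\leqslant\delta t\quad\Longrightarrow\quad h(x)\leqslant c_0t/4.
\end{equation}

\subsection{Random walks with drift in step two}\label{ss.llt}
Let $\Gamma$ be as in Section~\ref{ss.groups}, of step at most two. Let $S_N=X_1\cdots X_N$, where the $X_i$ are i.i.d.\ with law $\tilde\mu$. Assume the following.
\begin{enumerate}[(H1)]
\item $\E e^{c|X_1|}<\infty$ for some $c>0$, and $m:=\E\pi(X_1)\neq0$.
\item $e\in\supp\tilde\mu$, and $\pi(\supp\tilde\mu)$ generates $\Z^d$.
\item For each $z\in\ker\pi$ there are $L$ and $y$ with $y,yz\in\supp\tilde\mu^{*L}$.
\end{enumerate}
Let $Z_1:=[m,\R^d]\subset\R^k$ and $r:=\dim Z_1$, and let $P$ be the orthogonal projection onto $Z_1^\perp$. Let $D_N$ act as $N^{3/2}$ on $Z_1$ and as $N$ on $Z_1^\perp$, and set
\[
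\Phi_N(x):=\Big(\frac{\pi(x)-Nm}{\sqrt N},\;D_N^{-1}\zeta(x)\Big).
\]

\begin{prop}\label{p.llt}
Under {\rm(H1)--(H3)} there is a continuous function $\varphi:\R^{d+k}\to(0,\infty)$ such that
\[
N^{(Q+r)/2}\,\p(S_N=x)-\varphi(\Phi_N(x))\longrightarrow0,
\]
uniformly while $\Phi_N(x)$ stays in a compact set. Moreover, for all $N\geqslant1$ and all $x$, with $t=|\pi(x)-Nm|$,
\begin{equation}\label{e.upper}
\p(S_N=x)\leqslant CN^{-(Q+r)/2}\exp\big(-c\min\{t^2/N,\,t\}\big).
\end{equation}
\end{prop}

\section{Ornstein--Zernike asymptotics}\label{s.OZ}

Sections~\ref{ss.decomp}--\ref{ss.tails} prove the following representation, which holds in every step. We deduce the two main theorems from it in Sections~\ref{ss.two} and~\ref{ss.engel}.

\begin{theorem}\label{t.renewal}
With the notation of Section~\ref{ss.norm}, there are finite non-zero measures $\nu_0,\nu_-,\nu_+$ and a probability measure $\mu$ on $\Gamma$, each with an exponential moment of the word length, such that
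\begin{equation}\label{e.renewal}
\tau e^h=\nu_0+\nu_-*G*\nu_+,\qquad G:=\sum_{N\geqslant0}\mu^{*N}.
\end{equation}
They have the following properties.
\begin{enumerate}[(i)]
\item The mean of $\pi$ under $\mu$ is a positive multiple of $v$.
\item $f\geqslant1$ on the supports of $\mu$ and $\nu_-$, and $f\geqslant0$ on that of $\nu_+$.
\item $s_0\in\supp\mu$. For each $y\in\Gamma$ and all large $j$, the element $s_0^jys_0^j$ is a product of elements of $\supp\mu$.
\item $G(y)\leqslant C\tau(y)e^{h(y)}$ for all $y$.
\end{enumerate}
\end{theorem}

\subsection{Decomposing a cluster}\label{ss.decomp}
An \emph{animal} $A$ is a finite connected subgraph of the Cayley graph with two marked vertices $A_{\rm in},A_{\rm out}$, possibly equal. We identify animals that differ by a left translation, and usually take $A_{\rm in}=e$. The size $|A|$ is the number of vertices. Let $E(A)$ be the edge set, and let $\partial A$ be the set of all other edges with an endpoint in $A$. The \emph{weight} of $A$ is
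\[
w(A):=p^{|E(A)|}(1-p)^{|\partial A|}\,e^{h(A_{\rm out})-h(A_{\rm in})}.
\]
Thus $\tau(y)e^{h(y)}$ is the total weight of the animals from $e$ to $y$.

\begin{definition}
An animal is \emph{left-pointed} if $A_{\rm in}$ is its only vertex of minimal level, and \emph{right-pointed} if $A_{\rm out}$ is its only vertex of maximal level. A vertex $z$ is a \emph{break point} if $f(A_{\rm in})\leqslant f(z)<f(A_{\rm out})$ and the vertices of $A$ with level in $[f(z),f(z)+M]$ are exactly $z$ and $zs_0$. An animal without break points is \emph{irreducible}.
\end{definition}

If $A$ is right-pointed and $A'$ is left-pointed, let $A\circ A'$ be obtained by translating $A'$ to start at $A_{\rm out}s_0$ and adding the edge $\{A_{\rm out},A_{\rm out}s_0\}$. Levels change by at most $M$ along an edge, so no other edge of the Cayley graph joins the two parts. Hence
\[
w(A\circ A')=\theta\,w(A)w(A'),\qquad\theta:=p(1-p)^{-2}e^{h(s_0)}.
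\]
The break points of $A\circ A'$ are $A_{\rm out}$ together with those of $A$ and of $A'$. Conversely, at a break point $z$ the edge $\{z,zs_0\}$ is the only edge joining vertices of the animal of level at most $f(z)$ to vertices of higher level. So the animal splits there as a concatenation.

Let $\mathcal I$ be the class of irreducible animals. Let $\mathcal I_-$ consist of the right-pointed ones, $\mathcal I_+$ of the left-pointed ones, and put $\mathcal I_*=\mathcal I_-\cap\mathcal I_+$. Every animal outside $\mathcal I$ is uniquely of the form
\[
A_-\circ A_1\circ\dots\circ A_N\circ A_+,\qquad N\geqslant0,\quad A_\pm\in\mathcal I_\pm,\quad A_i\in\mathcal I_*.
\]
Define $\nu_0(y)$ and $\nu_+(y)$ as the total weights of the animals from $e$ to $y$ in $\mathcal I$ and in $\mathcal I_+$. Define $\nu_-(y)$ and $\mu(y)$ as $\theta$ times the total weights of the animals from $e$ to $ys_0^{-1}$ in $\mathcal I_-$ and in $\mathcal I_*$. Then \eqref{e.renewal} and (ii) hold. The one-vertex animal shows that all four measures are non-zero and that $s_0\in\supp\mu$.

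For (iii), follow $j$ edges labelled $s_0$, then a fixed path representing $y$, then $j-1$ edges labelled $s_0$. For large $j$ the resulting animal is pointed on both sides, so it is a concatenation of members of $\mathcal I_*$.

For (iv), if $y\neq e$ then $G(y)/\theta$ is the weight of a family of animals from $e$ to $ys_0^{-1}$, and $\tau(y)\geqslant p\,\tau(ys_0^{-1})$. Also $G(e)=1$.

Finally we note that
\begin{equation}\label{e.mass}
\mu(\Gamma)\leqslant1.
\end{equation}
Indeed, let $\mu_L$ be the part of $\mu$ coming from animals of size at most $L$. By (iv) and \eqref{e.tilt}, $\mu_L(\Gamma)^N\leqslant C|B(e,LN)|$. The right side is polynomial in $N$, so $\mu_L(\Gamma)\leqslant1$ for every $L$.

\subsection{Cone points}
Given $K$, call a vertex $z$ of $A$ a \emph{cone point} if $f(A_{\rm in})\leqslant f(z)\leqslant f(A_{\rm out})$ and
\begin{equation}\label{e.cone}
|f(y)-f(z)|\geqslant\tfrac\delta2\dist(y,z)-K\qquad\text{for all vertices }y\text{ of }A.
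\end{equation}

\begin{lemma}\label{l.cone}
There are $K,c,C$ such that the animals of size $n$ with fewer than $cn$ cone points have total weight at most $Ce^{-cn}$.
\end{lemma}

\begin{proof}
We may assume $n$ is large. By \eqref{e.volume}, the animals of size $n$ with $h(A_{\rm out})\leqslant c_0n/4$ have total weight at most $C_0ne^{-3c_0n/4}$, so we discard them.

In each remaining animal fix a spanning tree, and let $\gamma_0,\dots,\gamma_\ell$ be the path in the tree from $A_{\rm in}$ to $A_{\rm out}$. Then $\ell\geqslant c_1n$, where $c_1=c_0/(4\max_Sh)$. Removing the edges of this path leaves trees $T_0,\dots,T_\ell$ with $\gamma_i\in T_i$. Let $t_i$ be the number of vertices of $T_i$. For an interval $I=[i,j]$ of indices put $t(I)=t_i+\dots+t_j$. Given $R$, call $I$ \emph{slow} if
\[
t(I)\geqslant R\qquad\text{and}\qquad f(\gamma_j)-f(\gamma_i)\leqslant\delta\,t(I).
\]
Fix $\varepsilon>0$ with $(4M/\delta+3)\varepsilon\leqslant c_1/4$.

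We first bound the weight of the animals that have disjoint slow intervals $I_1<\dots<I_J$ with $\sum t(I_j)\geqslant\varepsilon n$. Here $1\leqslant J\leqslant n/R$. Let $x_j,y_j$ be the first and last vertices of the path indexed by $I_j$, and put $y_0=e$, $x_{J+1}=A_{\rm out}$, $n_j=t(I_j)$. If such an animal is the cluster of $e$, the following events occur on disjoint sets of edges:
\begin{itemize}
\item $y_j$ is joined to $x_{j+1}$, for $0\leqslant j\leqslant J$;
\item $x_j$ lies in an open connected subgraph with $n_j$ vertices, for $1\leqslant j\leqslant J$.
\end{itemize}
By the BK inequality and \eqref{e.volume}, \eqref{e.tilt}, \eqref{e.slow}, each choice of the data $(x_j,y_j,n_j)$ and $x_{J+1}$ contributes at most
\[
\prod_{j=0}^J\tau(y_j^{-1}x_{j+1})e^{h(y_j^{-1}x_{j+1})}\prod_{j=1}^JC_0e^{-c_0n_j}e^{h(x_j^{-1}y_j)}\leqslant C_0^J\,e^{-3c_0\varepsilon n/4}.
\]
To count the choices, put $J'=2J+1\leqslant3n/R$. The $J'$ numbers $n_j$ and $\dist(y_j,x_{j+1})$ have sum at most $2n$, so they can be chosen in at most $\binom{2n+J'}{J'}$ ways. Given these numbers, each marked vertex lies in a ball of known radius about the previous one. By the arithmetic--geometric mean inequality this leaves at most $(C(1+2n/J')^Q)^{J'}$ choices. The total count, including the factor $C_0^J$, is at most $n\exp(CnR^{-1}\log R)$ for $R\geqslant2$. We fix $R$ so large that the total weight is at most $Ce^{-cn}$, and discard these animals too.

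Consider an animal that is left. Every finite family of intervals has the same union as two subfamilies, each consisting of disjoint intervals. So fewer than $2\varepsilon n$ indices lie in a slow interval. If $t_j\geqslant R$ then $\{j\}$ is slow, so these $t_j$ have sum less than $\varepsilon n$. Hence at most $(4M/\delta+1)\varepsilon n$ indices $i$ satisfy $|i-j|\leqslant2Mt_j/\delta$ for some such $j$. Remove both kinds of indices, and also those within $R$ of $0$ or $\ell$. At least $c_1n/2$ indices remain.

We claim that $\gamma_i$ is a cone point for each remaining $i$, with $K=(M+\delta)R$. The intervals $[0,i]$ and $[i,\ell]$ are not slow, so $f(A_{\rm in})<f(\gamma_i)<f(A_{\rm out})$. Let $y\in T_j$, and let $I$ be the interval with endpoints $i$ and $j$. Then $\dist(y,\gamma_i)\leqslant t(I)$, so \eqref{e.cone} is trivial if $t(I)<R$. Otherwise $|f(\gamma_j)-f(\gamma_i)|>\delta t(I)$, whereas
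\[
|f(y)-f(\gamma_j)|\leqslant Mt_j\leqslant\max\{MR,\tfrac\delta2|i-j|\}\leqslant MR+\tfrac\delta2t(I).
\]
This gives \eqref{e.cone}.
\end{proof}

\subsection{Exponential tails for irreducible animals}\label{ss.tails}
For a class $\mathcal A$ of animals, let $W_n(\mathcal A)$ be the total weight of its members of size $n$. The next lemma cuts an irreducible animal at a cone point.

\begin{lemma}\label{l.surgery}
Let $(\mathcal A,\mathcal A',\mathcal A'')$ be one of the triples
\[
(\mathcal I_*,\mathcal I_*,\mathcal I_*),\quad(\mathcal I_-,\mathcal I_-,\mathcal I_*),\quad(\mathcal I_+,\mathcal I_*,\mathcal I_+),\quad(\mathcal I,\mathcal I_-,\mathcal I_+).
\]
Then
\begin{equation}\label{e.surgery}
nW_n(\mathcal A)\leqslant C\sum_{\substack{i,j<n\\|i+j-n|\leqslant C}}W_i(\mathcal A')W_j(\mathcal A'')+Ce^{-cn}.
\end{equation}
\end{lemma}

\begin{proof}
Fix an integer $\rho\geqslant2(K+M)/\delta$, and put $K_1=M(|B(e,\rho+1)|+\rho+3)$. Call a cone point \emph{inner} if its level differs by at least $K_1$ from those of $A_{\rm in}$ and $A_{\rm out}$. By \eqref{e.cone}, a cone point that is not inner lies within bounded distance of one of these two vertices. So there are boundedly many such points.

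Let $A\in\mathcal A$ have size $n$, and let $z$ be an inner cone point. Let $A_\leqslant$ and $A_>$ be the subgraphs of $A$ induced on the vertices of level $\leqslant f(z)$ and $>f(z)$. Let $\mathcal B$ be the subgraph of the Cayley graph induced on $B(z,\rho)$. By \eqref{e.cone}, $\mathcal B$ contains every vertex of $A$ whose level is within $M$ of $f(z)$. In particular it meets every component of $A_\leqslant$ and of $A_>$. We can therefore define two animals:
\begin{align*}
A^1&:=A_\leqslant\cup\mathcal B\cup\{zs_0^{\rho},zs_0^{\rho+1}\},&&\text{from }A_{\rm in}\text{ to }zs_0^{\rho+1},\\
A^2&:=A_>\cup\mathcal B\cup\{zs_0^{-\rho-1},zs_0^{-\rho}\},&&\text{from }zs_0^{-\rho-1}\text{ to }A_{\rm out}.
\end{align*}
The animal $A^1$ is right-pointed, and it is left-pointed if $A$ is. The symmetric statement holds for $A^2$. By the choice of $K_1$, both $A_\leqslant$ and $A_>$ have more than $|B(e,\rho+1)|$ vertices. Hence $|A^1|,|A^2|<n$.

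An edge with no endpoint in $B(z,\rho+1)$ touches at most one of $A_\leqslant$ and $A_>$. It thus contributes the same factor to $w(A)$ as to $w(A^1)w(A^2)$. There are boundedly many other edges, and the exponential factors agree up to a constant. So $w(A)\leqslant Cw(A^1)w(A^2)$.

Below level $f(z)-\rho M$ the animals $A$ and $A^1$ have the same vertices. Since $A$ is irreducible, every break point of $A^1$ has level at least $f(z)-(\rho+1)M$. By \eqref{e.cone}, only boundedly many vertices of $A^1$ lie above this level. Cut $A^1$ at its lowest break point, if it has one. This shows that $A^1$ is an animal $A'\in\mathcal A'$, possibly followed by an animal of bounded size. Likewise $A^2$ is an animal $A''\in\mathcal A''$, possibly preceded by one of bounded size. Thus
\[
w(A)\leqslant Cw(A')w(A''),\qquad|A'|,|A''|<n,\qquad\big||A'|+|A''|-n\big|\leqslant C.
\]

The map $(A,z)\mapsto(A',A'')$ is boundedly many to one. Indeed, $(A',A'')$ determines $(A^1,A^2)$ up to boundedly many choices. The marked vertices of $A^1$ and $A^2$ locate $z$ in each of them, and $A$ is then known outside $B(z,\rho+1)$. Now sum over $(A,z)$ and apply Lemma~\ref{l.cone}.
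\end{proof}

\begin{prop}\label{p.gap}
$W_n(\mathcal I)\leqslant Ce^{-cn}$.
\end{prop}

\begin{proof}
Let $F_N(s)=\sum_{n\leqslant N}W_n(\mathcal I_*)s^n$. By \eqref{e.mass}, $F_N(1)\leqslant1/\theta$. Multiply the first case of \eqref{e.surgery} by $s^n$ and sum over $n\leqslant N$. For $s\geqslant1$ in a fixed neighbourhood of $1$ we get
\[
F_N'(s)\leqslant C\big(1+F_N(s)^2\big),
\]
with $C$ independent of $N$. Hence $\arctan F_N(s)\leqslant\arctan(1/\theta)+C(s-1)$. So there is $s_1>1$ with $\sup_NF_N(s_1)<\infty$. We may also assume $s_1\leqslant e^c$, with $c$ as in \eqref{e.surgery}.

Put $b_n=W_n(\mathcal I_-)s_1^n$. The second case of \eqref{e.surgery} gives
\[
nb_n\leqslant C\max_{i<n}b_i+C,
\]
so $(b_n)$ is bounded. The third case gives the same conclusion for $\mathcal I_+$, and the fourth then proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.renewal}]
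An animal from $e$ to $y$ has more than $|y|$ vertices. So Proposition~\ref{p.gap} shows that the four measures are finite and have exponential moments. It remains to prove $\mu(\Gamma)=1$ and (i).

Suppose $u$ is a sufficiently small linear form with $\sum_y\mu(y)e^{u(y)}<1$. By \eqref{e.renewal}, $\tau e^{h+u}$ is summable, hence bounded. Therefore $\xi(v)\geqslant h(v)+u(v)$, which means $u(v)\leqslant0$.

If $\mu(\Gamma)<1$, this applies to every small $u$, which is absurd. So $\mu$ is a probability measure by \eqref{e.mass}. Its mean $\bar v$ is non-zero by (ii). If $\bar v$ were not a positive multiple of $v$, there would be a form $u$ with $u(v)>0>u(\bar v)$. A small positive multiple of $u$ would again give a contradiction.
\end{proof}

\subsection{Asymptotics in step two}\label{ss.two}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Let $\tilde\mu=\frac12(\delta_e+\mu)$. Since $\sum_N\binom Nj2^{-N}=2$ for each $j$, we have $\sum_N\tilde\mu^{*N}=2G$. By Theorem~\ref{t.renewal}, $\tilde\mu$ satisfies (H1)--(H3); for (H3) use the elements $s_0^{2j}$ and $s_0^jzs_0^j=s_0^{2j}z$. Moreover $v=\kappa m$ for some $\kappa>0$, so $r=r(g)$. Put $\alpha=(Q+r-1)/2$.

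Sum \eqref{e.upper} over $N$. The terms with $N|m|\leqslant|\pi(x)|/2$ are exponentially small in $|\pi(x)|$, and we obtain
\begin{equation}\label{e.green}
G(x)\leqslant C(1+|\pi(x)|)^{-\alpha}\qquad\text{for all }x\in\Gamma.
\end{equation}

Fix $y,y'\in\Gamma$ and let $x_n=y^{-1}g^ny'^{-1}$. Then $\pi(x_n)=nv+O(1)$. By \eqref{e.zeta}, $\zeta(x_n)=n\zeta(g)+nz+O(1)$ for some $z\in Z_1$. For $N=\kappa n+t\sqrt n$ it follows that, uniformly for bounded $t$,
\[
\Phi_N(x_n)=\big(-tm/\sqrt\kappa,\;P\zeta(g)/\kappa\big)+o(1).
\]
By \eqref{e.upper}, the terms with $|t|>T$ contribute at most $\varepsilon(T)n^{-\alpha}$ to $G(x_n)$ for large $n$,  where $\varepsilon(T)\to0$ as $T\to\infty$. The other terms form a Riemann sum by Proposition~\ref{p.llt}. Hence
\[
n^\alpha G(x_n)\longrightarrow A_0:=\tfrac12\,\kappa^{-(Q+r)/2}\int_\R\varphi\big(-tm/\sqrt\kappa,\;P\zeta(g)/\kappa\big)\,dt.
\]
This limit is positive, is finite by \eqref{e.green}, and does not depend on $y,y'$.

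By \eqref{e.green} we also have $n^\alpha G(x_n)\leqslant C(1+|y|+|y'|)^\alpha$, which is summable against $\nu_-(y)\nu_+(y')$. The term $\nu_0(g^n)$ is exponentially small, because $|g^n|\geqslant cn$. Dominated convergence in \eqref{e.renewal} now proves the theorem, with $A=A_0\,\nu_-(\Gamma)\nu_+(\Gamma)$.
\end{proof}

\subsection{The Engel group}\label{ss.engel}

The automorphism $x\mapsto\bar x$ shows that $\xi(u_1,u_2)=\xi(u_1,-u_2)$. By convexity we may therefore take $h(x)=\xi_0x_1$, $f(x)=x_1$ and $s_0=a$. Under $\mu$ the second coordinate has mean zero and positive variance, by Theorem~\ref{t.renewal}(i) and (iii).

For a product $x=g_0g_1\cdots$, write $\ell_i=|g_i|$, and let $Y_i$ be the second coordinate of $g_0\cdots g_{i-1}$, with $Y_0=0$. By \eqref{e.engel},
\begin{equation}\label{e.x34}
x_3=\sum_i\big(Y_i(g_i)_1+(g_i)_3\big),\qquad
x_4=\sum_i\big(Y_i^2(g_i)_1+2Y_i(g_i)_3+(g_i)_4\big).
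\end{equation}

\begin{proof}[Proof of the upper bound in Theorem~\ref{t.engel}]
Let $g_0,\dots,g_{N+1}$ be independent, where $g_0$ and $g_{N+1}$ have the normalized laws $\nu_-$ and $\nu_+$, and the others have law $\mu$. By \eqref{e.renewal} it suffices to show that, uniformly in $N$,
\[
\p(g_0\cdots g_{N+1}=a^n)\leqslant Ce^{-c\sqrt n},
\]
since this probability vanishes for $N>n$ by Theorem~\ref{t.renewal}(ii). For $N<c_2n$, with $c_2$ small, it is at most $Ce^{-cn}$, by a Chernoff bound for the first coordinate. So let $c_2n\leqslant N\leqslant n$.

Outside an event of probability $Ce^{-c\sqrt n}$ we have
\begin{equation}\label{e.good}
\max_i\ell_i\leqslant\sqrt n,\qquad\sum_i\ell_i^2\leqslant Cn,\qquad|Y_i-Y_j|\leqslant\sqrt n+n^{1/4}|i-j|^{1/2}
\end{equation}
for all $1\leqslant i,j\leqslant N+1$. The first bound follows from the exponential tails, and the third from Bernstein's inequality. For the second, use that $\E[\exp(c\ell_i^2/\sqrt n);\,\ell_i\leqslant\sqrt n]\leqslant1+C/\sqrt n$ for small $c$.

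Assume \eqref{e.good} and that the product equals $a^n$. Put $H=\sum_{i=1}^NY_i^2$, and let $Y^*=|Y_j|$ be the largest of $|Y_1|,\dots,|Y_{N+1}|$. The fourth coordinate of $a^n$ is zero, so \eqref{e.x34} and Theorem~\ref{t.renewal}(ii) give
\begin{equation}\label{e.H}
H\leqslant2Y^*\sum\ell_i^2+\sum\ell_i^3\leqslant C\big(nY^*+n^{3/2}\big).
\end{equation}
Suppose $Y^*\geqslant4\sqrt n$, and let $T=\lfloor(Y^*)^2/(16\sqrt n)\rfloor$. By \eqref{e.good}, $|Y_i|\geqslant Y^*/2$ whenever $i\geqslant1$ and $j-T\leqslant i\leqslant j$. As $|Y_1|\leqslant\sqrt n$, this forces $j-T>1$. Hence $H\geqslant(Y^*)^4/(128\sqrt n)$. Comparing with \eqref{e.H}, we get $Y^*\leqslant C\sqrt n$ in all cases. Consequently $H\leqslant C_3n^{3/2}$ for a constant $C_3$.

It remains to show that this last event is unlikely. Split $\{1,\dots,N\}$ into $J\geqslant c_2\sqrt n/(2\Lambda)$ blocks of length $L=\lceil\Lambda\sqrt n\rceil$, ignoring the remainder. The quantities $\min_{y\in\R}\sum_{i\in\text{block}}(Y_i-y)^2$ are i.i.d. By Donsker's theorem there is $c_4>0$ such that, for large $L$, each exceeds $c_4L^2$ with probability at least $1/2$. Thus, except with probability $e^{-cJ}$,
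\[
H\geqslant c_4JL^2/4\geqslant c_2c_4\Lambda n^{3/2}/8.
\]
Choosing the constant $\Lambda>8C_3/(c_2c_4)$ completes the proof.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{t.engel}]
Now let all the $g_i$ have law $\mu$, and group them into blocks of length $L=\lceil\sqrt n\rceil$. Suppose the second coordinate starts a block in $[-\sqrt L,\sqrt L]$. By Donsker's theorem and the law of large numbers, with probability at least $c$ all of the following hold: it stays in $[-3\sqrt L,3\sqrt L]$ during the block, it ends the block in $[-\sqrt L,\sqrt L]$, and $\sum\ell_i^3\leqslant CL$ over the block. Such a block increases the first coordinate by an amount between $L$ and $CL$.

With probability at least $e^{-C\sqrt n}$, the first $L$ blocks are all of this kind. On that event, stop at the end of the first block after which the first coordinate is at least $n/4$. By \eqref{e.x34}, the walk is then at a point $y$ with
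\[
0\leqslant y_1-\tfrac n4\leqslant C\sqrt n,\qquad|y_2|\leqslant Cn^{1/4},\qquad|y_3|\leqslant Cn^{5/4},\qquad|y_4|\leqslant Cn^{3/2}.
\]
There are polynomially many such points, so one of them has $G(y)\geqslant e^{-C\sqrt n}$. By Theorem~\ref{t.renewal}(iv),
\[
\tau(\bar y)=\tau(y)\geqslant e^{-\xi_0n/4-C\sqrt n}.
\]
A direct computation from \eqref{e.engel} gives
\[
x:=y\bar y\bar yy=\big(4y_1,\,0,\,0,\,4y_4-4y_2y_3+2y_2^2y_1\big).
\]
By \eqref{e.ballbox}, $|x^{-1}a^n|\leqslant C\sqrt n$. The Harris inequality now gives $\tau(a^n)\geqslant\tau(y)^4p^{C\sqrt n}$, as required.
\end{proof}

\appendix

\section{Proof of the local limit theorem}

We prove Proposition~\ref{p.llt}. Write $V_i=\pi(X_i)-m$ and $\ee(t)=e^{2\pi it}$. By (H2), the covariance $\Sigma$ of $V_1$ is positive definite, and the classical local limit theorem \cite{Sp} applies to $\pi(S_N)$. In particular $\p(\pi(S_N)=u)\leqslant CN^{-d/2}$. By \eqref{e.zeta},
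\begin{equation}\label{e.expand}
\zeta(S_N)=\sum_i\zeta(X_i)+\frac12\sum_{i<j}[V_i,V_j]+\frac12\sum_i(2i-N-1)[m,V_i].
\end{equation}
By Donsker's theorem and the convergence of discrete martingale integrals \cite{KP}, $\Phi_N(S_N)$ converges in law to $(W_1,\Xi)$. Here $W$ is a Brownian motion with covariance $\Sigma$, and
\[
\Xi=\int_0^1\big(t-\tfrac12\big)[m,dW_t]+P\Big(\E\zeta(X_1)+\frac12\int_0^1[W_t,dW_t]\Big).
\]

For $\eta\in\R^k$ set $\psi_N(u,\eta)=\E[\ee(\eta\cdot\zeta(S_N));\,\pi(S_N)=u]$. On each fibre of $\pi$ the function $\zeta$ maps bijectively onto a coset of $\Z^k$. Hence
\begin{equation}\label{e.fourier}
\p(S_N=x)=\int_{[-1/2,1/2]^k}\ee(-\eta\cdot\zeta(x))\,\psi_N(\pi(x),\eta)\,d\eta.
\end{equation}

\begin{lemma}\label{l.decay}
For $\eta\in[-1/2,1/2]^k$ and all $u$,
\[
|\psi_N(u,\eta)|\leqslant CN^{-d/2}\exp\big(-c|D_N\eta|^{2/3}\big).
\]
\end{lemma}

\begin{proof}
Let $U,U'$ be independent copies of $\pi(S_L)$, and put $T=\eta\cdot[U,U']$. With $\tilde U=U-Lm$ and $\tilde U'=U'-Lm$,
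\[
T=L\,\eta\cdot[m,\tilde U'-\tilde U]+\eta\cdot[\tilde U,\tilde U'].
\]
The two terms are orthogonal in $L^2$, and the brackets span $\R^k$. So $\E T^2\geqslant c|D_L\eta|^2$ and $\E T^4\leqslant C|D_L\eta|^4$. Since $|\cos\pi t|\leqslant1-t^2+4t^4$, there is $\varepsilon_0>0$ such that
\begin{equation}\label{e.cos}
\E|\cos\pi T|\leqslant1-c|D_L\eta|^2\qquad\text{whenever }|D_L\eta|\leqslant\varepsilon_0.
\end{equation}

Among the first $N/2$ steps take $J=\lfloor N/(4L)\rfloor$ disjoint pairs of adjacent blocks of length $L$. Exchange the two blocks of each pair with probability $1/2$, independently. This preserves the law of the increments and the value of $\pi(S_N)$. Exchanging blocks with projections $U,U'$ changes $\zeta(S_N)$ by $-[U,U']$, whatever is done to the other pairs. Average over the exchanges, and use the last $N/2$ steps to bound the probability that $\pi(S_N)=u$. This gives
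\[
|\psi_N(u,\eta)|\leqslant CN^{-d/2}\,(\E|\cos\pi T|)^J.
\]

Suppose first that $|\eta|\leqslant\varepsilon_0$. If $|D_N\eta|\leqslant\varepsilon_0$ there is nothing to prove. Otherwise let $L<N$ be maximal with $|D_L\eta|\leqslant\varepsilon_0$. Then $|D_L\eta|\geqslant\varepsilon_0/3$ and $|D_N\eta|\leqslant(N/L)^{3/2}\varepsilon_0$, so \eqref{e.cos} gives the claim.

Suppose next that $|\eta|>\varepsilon_0$. Then $|\cos\pi\eta\cdot z|\leqslant1-c$ for some standard basis vector $z$ of $\Z^k$. By (H3), a block of some fixed length has a law that dominates $c(\delta_y+\delta_{yz})$. Replacing $y$ by $yz$ in such a block adds $z$ to $\zeta(S_N)$ and preserves $\pi(S_N)$. Averaging over these replacements in the first $N/2$ steps gives $|\psi_N(u,\eta)|\leqslant CN^{-d/2}e^{-cN}$. This suffices because $|D_N\eta|^{2/3}\leqslant CN$.
\end{proof}

\begin{lemma}\label{l.pointwise}
There is a continuous function $\Psi$ on $\R^d\times\R^k$ such that $N^{d/2}\psi_N(u_N,D_N^{-1}\eta)\to\Psi(y,\eta)$ whenever $y_N:=(u_N-Nm)/\sqrt N\to y$.
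\end{lemma}

\begin{proof}
Fix $\varepsilon\in(0,1/2)$. Write $S_N=S'S''$, where $S''$ consists of the last $N''=\lfloor\varepsilon N\rfloor$ steps and $S'$ of the first $N'=N-N''$. Let $V',V''$ be the centred projections of $S',S''$. On the event $\pi(S_N)=u_N$ we have $V'=\sqrt Ny_N-V''$, so by \eqref{e.zeta}
\[
\zeta(S_N)-\zeta(S')=\zeta(S'')+\tfrac12\Big(N[m,V'']-N''\sqrt N[m,y_N]+\sqrt N[y_N,V'']\Big).
\]
The right side depends only on $S''$. By \eqref{e.expand}, its image under $D_N^{-1}$ has $L^1$ norm at most $C\sqrt\varepsilon(1+|y_N|)$. Given $S''$, the event $\pi(S_N)=u_N$ has probability at most $CN^{-d/2}$. So replacing $\zeta(S_N)$ by $\zeta(S')$ changes $N^{d/2}\psi_N(u_N,D_N^{-1}\eta)$ by at most $C\sqrt\varepsilon(1+|y_N|)|\eta|$.

After this replacement, condition on $S'$ and apply the classical local limit theorem to $\pi(S'')$. Up to $o(1)$ we obtain
\[
\E\big[\ee(\eta\cdot D_N^{-1}\zeta(S'))\,q_\varepsilon(y_N-V'/\sqrt N)\big],
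\]
where $q_\varepsilon$ is the centred Gaussian density with covariance $\varepsilon\Sigma$. By the convergence in law of $\Phi_{N'}(S')$, this tends to a continuous function $\Psi_\varepsilon(y,\eta)$. The error bound above shows that $\Psi_\varepsilon$ is locally uniformly Cauchy as $\varepsilon\to0$, and that its limit $\Psi$ has the stated property.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.llt}]
Substitute $\eta\mapsto D_N^{-1}\eta$ in \eqref{e.fourier}, and note that $N^{d/2}\det D_N=N^{(Q+r)/2}$. Lemma~\ref{l.decay} gives $\p(S_N=x)\leqslant CN^{-(Q+r)/2}$. If $S_N=x$, then one of the two halves of the walk has centred projection of norm at least $t/2$. Apply Bernstein's inequality to that half and the preceding bound to the other half. This proves \eqref{e.upper}.

By Lemmas~\ref{l.decay} and~\ref{l.pointwise} and dominated convergence,
\[
N^{(Q+r)/2}\,\p(S_N=x_N)\longrightarrow\varphi(y,z):=\int_{\R^k}\ee(-\eta\cdot z)\Psi(y,\eta)\,d\eta
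\]
whenever $\Phi_N(x_N)\to(y,z)$, and $\varphi$ is continuous. This is the locally uniform convergence. Testing against compactly supported continuous functions shows that $\varphi$ is the density of $(W_1,\Xi)$.

It remains to prove $\varphi>0$. By the support theorem \cite{SV}, the support of $(W_1,\Xi)$ is the closure of the values obtained by replacing $W$ with a piecewise smooth path starting at $0$. The paths $ty+t(1-t)u$ realize every value of $W_1$ together with every $Z_1$-component of $\Xi$. Now insert closed loops traversed in a very short time. This adds any prescribed vector to the $Z_1^\perp$-component, because the brackets span $\R^k$. It changes the $Z_1$-component arbitrarily little. So the support is all of $\R^{d+k}$, and the open set $\{\varphi>0\}$ is dense.

Fix $(y_0,z_0)$ and choose $x_N$ with $\Phi_{2N}(x_N)\to(y_0,z_0)$. By \eqref{e.zeta}, if $\Phi_N(x)=(y,z)$ stays bounded, then $\Phi_N(x^{-1}x_N)=\Theta(y,z)+o(1)$. Here $\Theta(y,z)=(y',z')$ is given by
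\[
y'=\sqrt2\,y_0-y,\qquad z'=D_2z_0-z-\tfrac12[m,y'-y]-\tfrac12P[y,y'].
\]
The map $\Theta$ is a homeomorphism. So the two dense open sets $\{\varphi>0\}$ and $\{\varphi\circ\Theta>0\}$ contain a common closed ball $O$ of positive radius. Then, for large $N$,
\[
\p(S_{2N}=x_N)\geqslant\sum_{x:\,\Phi_N(x)\in O}\p(S_N=x)\,\p(S_N=x^{-1}x_N)\geqslant cN^{-(Q+r)/2}.
\]
Hence $\varphi(y_0,z_0)>0$.
\end{proof}

\end{document}
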